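\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ua}{{\ul{a}}}
\newcommand{\ub}{{\ul{b}}}
\newcommand{\ut}{{\ul{\theta}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\Aff}{\mathit{Aff}(\C)}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[A short proof of the recurrent compact criterion]
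{A Short Proof of the Recurrent Compact Criterion for Conformal Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{small}
ABSTRACT. We give a short, self-contained proof of the criterion of Ara\'ujo and Moreira for stable intersection of conformal Cantor sets. First we obtain the limit geometries, and their continuity, from one infinite product of complex numbers. Then we replace a perturbation of a configuration by a translation on each piece of the Cantor set. The perturbation is never differentiated, so it only has to be small in the Lipschitz norm. Finally we exhibit a simple recurrent compact set for Buzzard's example.
\end{small}

\section{Introduction}

Newhouse \cite{n1,n2} produced open sets of non-hyperbolic surface diffeomorphisms out of pairs of Cantor sets that no small perturbation can separate. He detected such \emph{stable intersections} by means of thickness. Moreira and Yoccoz \cite{my} later introduced a more flexible test, the \emph{recurrent compact criterion}, in their solution of Palis' conjecture on differences of Cantor sets in the line.

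For automorphisms of $\C^2$ the relevant Cantor sets are planar. Buzzard \cite{buzz} used a stably intersecting pair to construct persistent homoclinic tangencies, and Biebler \cite{biebler} proved a gap lemma for holomorphic Cantor sets. Ara\'ujo and Moreira \cite{am} singled out the class of \emph{conformal} Cantor sets, whose defining map is $C^{1+\e}$ and is required to be conformal only at the points of the set. Their Theorem A, which plays no role here, says that complex horseshoes give rise to such sets. Their central result extends the criterion of \cite{my} to this class, and it is the result that we prove anew. We keep its letter from \cite{am}. The terms are defined in sections \ref{sec:sets} and \ref{sec:crit}.

\begin{thmB}[Ara\'ujo--Moreira]
Let $\cL$ be a recurrent compact set for the conformal Cantor sets defined by $g$ and $g'$.
\begin{enumerate}
\item Some immediately recurrent compact set contains $\cL$.
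\item For all $(\ti g,\ti g')$ near $(g,g')$ in $\Omega_\Sigma\times\Omega_{\Sigma'}$, and for suitable base points near the original ones, $\cL$ is recurrent for $(\ti g,\ti g')$. Immediate recurrence persists in the same way.
\item Every element of $\cL$ has stable intersections.
\end{enumerate}
\end{thmB}

The difficulty lies in item (3). A perturbed configuration need not be conformal, and renormalization does not make this defect decay. The proof in \cite{am} first shows that renormalized configurations approach real affine images of limit geometries. It then splits a derivative at every step into a conformal factor and a remainder, and carries several estimates through an induction whose initial steps need a separate argument. This rests on further inductions for the existence and the continuity of limit geometries. Nassiri and Zareh Bidaki \cite{nz} have extended the criterion to bunched Cantor sets in any dimension, again along the lines of \cite{my}. We stay in the setting of \cite{am}.

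Our proof rests on two observations. The first is that the difference quotient of a planar map is a complex number, whether or not the map is holomorphic, and is multiplicative under composition. The difference quotient of a limit geometry is therefore a scalar infinite product. Its uniform convergence gives existence, injectivity, bounded distortion and continuity at once.

The second is that the derivative of the perturbation can be ignored. Write a perturbed configuration as an affine image of a limit geometry plus an error $e$, and on each piece of the Cantor set replace $e$ by its value at the base point. The result is again an affine image of a limit geometry. On passing to a subpiece, this value changes by at most the Lipschitz constant of $e$ times the diameter of the piece. At the scale of the piece this is a uniformly small translation, which recurrence absorbs. So the induction has a single hypothesis, membership in $\cL$. It also proves more than is stated: \emph{in item (3) the perturbations of the configurations need only be small in the Lipschitz norm.}

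The definitions, and the plan of renormalizing indefinitely inside $\cL$, come from \cite{my,am}. So do the compactness arguments for items (1) and (2); see also \cite[\S3]{nz}. Limit geometries go back to Sullivan \cite{sul}, and our product is a two-point version of the classical one for Koenigs' linearizing map \cite{koe}. Absorbing a fresh error at each step in the margin of a covering is familiar from blenders \cite{bd}.

We close with an application to Buzzard's example, where $\delta$ is the gap between the pieces. It is obtained in \cite{am}, by estimates of areas, for $\delta<7\cdot10^{-8}$.

\begin{thmC}
If $0<\delta\le 1/100$, the pair $(K,K)$ of Buzzard's example has a recurrent compact set containing $[\Id,\Id]$.
\end{thmC}

\section{Conformal Cantor sets and their inverse branches.}\label{sec:sets}

In this section we recall the setting of \cite{am} and record the elementary estimates that we need. We fix $0<\e<1$. Smoother Cantor sets are covered as well, since their topologies are finer.

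\subsection{Conformal Cantor sets.}

Let $\mathbb A$ be a finite alphabet, and let $B\subset\mathbb A\times\mathbb A$ be a set of admissible pairs defining a topologically mixing subshift $\Sigma$. Take pairwise disjoint compact connected sets $G(a)\subset\C$, $a\in\mathbb A$, and a $C^{1+\e}$ map $g$ on a neighbourhood of their union, such that:
\begin{itemize}
\item near each $G(a)$, the map $g$ is an embedding with $\|(Dg)^{-1}\|<1$;
\item $g(G(a))$ contains $G(b)$ if $(a,b)\in B$, and misses it otherwise.
\end{itemize}
The Cantor set $K$ consists of the points whose forward orbit stays in the pieces $G(a)$. Itineraries identify it with $\Sigma$. We put $K(a)=K\cap G(a)$. As in \cite[\S2.1]{am} and \cite[\S2.2]{amz}, the pieces are slightly thickened if necessary, so that $K(a)\subset\inte G(a)$.

\begin{definition}
The set $K$ is \emph{conformal} if $Dg(x)$ is multiplication by a complex number for each $x\in K$. We identify $Dg(x)$ with that number. The conformal Cantor sets of type $\Sigma$ form a space $\Omega_\Sigma$, in which $\ti g$ is close to $g$ if corresponding pieces are close in the Hausdorff distance and the maps are $C^{1+\e}$ close where both are defined.
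\end{definition}

Since domains vary, we specify that the $C^{1+\e}$ norm of a map on a subset of $\C$ means the infimum of the norms of its extensions to $\C$. We may thus regard every $\ti g$ near $g$ as defined, and close to $g$, on one fixed neighbourhood of the pieces of $g$. Objects attached to $\ti g$ carry a tilde, and those attached to a second Cantor set carry a prime.

A \emph{word} of size $|\ua|=n\ge0$ is an admissible sequence $\ua=(a_0,\dots,a_n)$. The space $\Sigma^-$ of admissible sequences $\ut=(\dots,\theta_{-1},\theta_0)$ has the product topology, and $\ut_n=(\theta_{-n},\dots,\theta_0)$. In the concatenations $\ub\,\ua$ and $\ut\,\ua$, the last letter of the first factor must be $a_0$, and it is written only once. For $(a,b)\in B$, let $f_{ab}$ be the branch of $g^{-1}$ that is defined near $G(b)$ and sends $G(b)$ into $G(a)$. We put
\[
f_\ua=f_{a_0a_1}\circ\dots\circ f_{a_{n-1}a_n},
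\]
which is the identity if $n=0$.

\subsection{Difference quotients.}

For a map $\varphi:X\subset\C\to\C$ and distinct $z,w\in X$, write
\[
\varphi[z,w]=\frac{\varphi(z)-\varphi(w)}{z-w}\in\C .
\]
The \emph{Lipschitz norm} of $\varphi$ on $X$ is $\|\varphi\|=\sup|\varphi|+\sup|\varphi[z,w]|$. For injective $\varphi$ we have the chain rule $(\psi\circ\varphi)[z,w]=\psi[\varphi(z),\varphi(w)]\,\varphi[z,w]$. From now on $C$ denotes positive constants that depend only on the unperturbed Cantor sets.

\begin{lemma}\label{branches}
There are compact neighbourhoods $G^*(a)$ of the pieces and a number $0<\rho<1$ with the following properties. For all $\ti g$ near $g$, the branch $\ti f_{ab}$ maps $G^*(b)$ into $G^*(a)$, and on these sets:
\begin{enumerate}[label=(\roman*)]
\item $|\ti f_\ua[z,w]|\le C\rho^{|\ua|}$ and $|\ti f_{ab}[z,w]|\ge C^{-1}$;
\item $|\ti f_{ab}[z,w]-D\ti f_{ab}(x)|\le C(|z-x|+|w-x|)^\e$ for all $x\in\ti K(b)$;
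\item as $\ti g\to g$, each $\ti f_\ua$ tends to $f_\ua$ in the Lipschitz norm, and the points of $\ti K$ tend uniformly to the points of $K$ with the same itineraries.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G^*(b)$ be the closed $s$-neighbourhood of $G(b)$ and $U(b)$ the open $2s$-neighbourhood. Take $s$ small and $\rho<1$ so that, near $\overline{U(b)}$, the map $g$ is an embedding and all $f_{ab}$ are defined with $\|Df_{ab}\|<\rho$. Joining $z\in\overline{U(b)}$ to a nearest point of $G(b)$ by a segment, we get
\[
\dist(f_{ab}(z),G(a))\le\rho\dist(z,G(b)).
\]
By the inverse function theorem, for $\ti g$ near $g$ the branches $\ti f_{ab}$ are defined on $\overline{U(b)}$, are bounded in $C^{1+\e}$, and tend to $f_{ab}$ in $C^1$ as $\ti g\to g$. So they too satisfy $\|D\ti f_{ab}\|<\rho$, and they send $U(b)$ into $U(a)$ and $G^*(b)$ into $G^*(a)$.

Any $z,w\in G^*(b)$ are joined in $U(b)$ by a path of length at most $C|z-w|$. Indeed, if $|z-w|<s$ the segment will do. Otherwise a path of bounded length suffices, and one exists because the connected set $G^*(b)$ is covered by finitely many open discs in $U(b)$. The mean value inequality along these paths, applied to $\ti f_\ua$, $\ti g$ and $\ti f_\ua-f_\ua$, gives (i) and the first half of (iii). Points of $\ti K$ and $K$ whose itineraries begin with $\ua$ are at distance at most $C\rho^{|\ua|}+\sup|\ti f_\ua-f_\ua|$, which gives the second half.

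In (ii), conformality makes $D\ti f_{ab}(x)$ a complex number. If $|z-x|+|w-x|<s$, integrate $D\ti f_{ab}-D\ti f_{ab}(x)$ along the segment from $w$ to $z$ and divide by $z-w$. Otherwise (ii) holds because its left side is bounded.
\end{proof}

\section{The criterion for stable intersections.}\label{sec:crit}

In this section we construct the limit geometries, describe how they are renormalized, and prove Theorem B. Throughout, $\ti g$ lies in the neighbourhood given by Lemma \ref{branches}; it may be $g$ itself.

\subsection{Limit geometries.}

Fix base points $c_a\in K(a)$. For $\ti g$ we always take as $\ti c_a$ the point of $\ti K$ with the itinerary of $c_a$, so that $\ti c_a\to c_a$ as $\ti g\to g$. For a word $\ua$ of size $n$ put $c_\ua=f_\ua(c_{a_n})\in K(a_0)$. For $\ut\in\Sigma^-$ define
\[
k_n^\ut(z)=\frac{f_{\ut_n}(z)-f_{\ut_n}(c_{\theta_0})}{Df_{\ut_n}(c_{\theta_0})},\qquad z\in G^*(\theta_0).
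\]

\begin{lemma}[Limit geometries]\label{limgeo}
The maps $\ti k_n^\ut$ converge in the Lipschitz norm to a map $\ti k^\ut$ with
\[
C^{-1}\le|\ti k^\ut[z,w]|\le C .
\]
In this norm, $(\ti g,\ut)\mapsto\ti k^\ut$ is continuous at every point $(g,\ut)$.
\end{lemma}

\begin{proof}
Let $\varphi_j=\ti f_{\theta_{-j-1}\theta_{-j}}$, and let $z_j,w_j,x_j$ be the images of $z,w,\ti c_{\theta_0}$ under $\ti f_{\ut_j}$. Then $x_j\in\ti K$, and the chain rule gives
\[
\ti k_n^\ut[z,w]=\prod_{j=0}^{n-1}q_j,\qquad q_j=\frac{\varphi_j[z_j,w_j]}{D\varphi_j(x_j)} .
\]
By Lemma \ref{branches}(i), the numerator and the denominator of $q_j$ have modulus between $C^{-1}$ and $C$, and $|z_j-x_j|+|w_j-x_j|\le C\rho^j$. Together with (ii), this yields
\[
|q_j|\ge C^{-1},\qquad |q_j-1|\le C\rho^{j\e}.
\]
Hence the product converges uniformly in $z,w,\ut,\ti g$, and its limit is bounded away from $0$ and $\infty$. Since $\ti k_n^\ut(\ti c_{\theta_0})=0$, the maps converge in the Lipschitz norm, uniformly in $(\ti g,\ut)$. Each $\ti k_n^\ut$ involves only $n+1$ letters of $\ut$, so it has the stated continuity by Lemma \ref{branches}(iii). The uniform limit inherits it.
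\end{proof}

\begin{remark}
The limit geometries $k^\ut$ are $C^{1+\e}$ embeddings of $\inte G^*(\theta_0)$, though no estimate below uses this. Indeed, with the notation above and $\lambda_j=Df_{\ut_j}(c_{\theta_0})$, we have $Dk_n^\ut=M_{n-1}\cdots M_0$, where $M_j(z)=\lambda_{j+1}^{-1}D\varphi_j(z_j)\lambda_j$. Each $M_j$ is the identity at $c_{\theta_0}$ and has $\e$-H\"older constant at most $C\rho^{j\e}$. So the product converges in the Banach algebra of $\e$-H\"older matrix functions.
\end{remark}

\subsection{Configurations and renormalizations.}

Let $\Aff$ be the group of maps $A(z)=\alpha z+\beta$ with $\alpha\in\C^*$ and $\beta\in\C$. We write $DA=\alpha$.

\begin{lemma}\label{affine}
For every $\ut$ and every word $\ua=(a_0,\dots,a_n)$ with $a_0=\theta_0$, there is a unique $\ti F^\ut_\ua\in\Aff$ such that $\ti k^\ut\circ\ti f_\ua=\ti F^\ut_\ua\circ\ti k^{\ut\,\ua}$. As a function of $(\ti g,\ut)$ it is continuous at every point $(g,\ut)$. Moreover, whenever the concatenations are defined,
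\begin{gather}
\ti F^\ut_\ua(0)=\ti k^\ut(\ti c_\ua),\qquad
\ti F^\ut_{\ub\,\ua}=\ti F^\ut_\ub\circ\ti F^{\ut\,\ub}_\ua,\label{cocycle}\\
C^{-1}\diam\ti f_\ua(G^*(a_n))\le|D\ti F^\ut_\ua|\le C\rho^{n}.\label{size}
\end{gather}
\end{lemma}

\begin{proof}
Both $\ti k^\ut_m\circ\ti f_\ua$ and $\ti k^{\ut\,\ua}_{m+n}$ consist of $\ti f_{\ut_m}\circ\ti f_\ua$ followed by an element of $\Aff$. So the ratio of their difference quotients is constant. Letting $m\to\infty$, we find that
\[
\alpha=\frac{\ti k^\ut[\ti f_\ua(z),\ti f_\ua(w)]}{\ti k^{\ut\,\ua}[z,w]}\;\ti f_\ua[z,w]
\]
does not depend on $z$ and $w$. The choice $w=\ti c_{a_n}$ shows that $\ti F^\ut_\ua(\zeta)=\alpha\zeta+\ti k^\ut(\ti c_\ua)$ has the required property. Continuity and \eqref{size} follow from these formulas and Lemmas \ref{branches} and \ref{limgeo}. The map is unique because $\ti k^{\ut\,\ua}$ is not constant, and uniqueness gives the composition rule.
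\end{proof}

A \emph{configuration} of a piece is a $C^{1+\e}$ embedding $h:G(a)\to\C$. Let $h$ and $h'$ be configurations of pieces $G(a)$ and $G'(a')$ of two conformal Cantor sets. The pair $(h,h')$ \emph{has stable intersections} if
\[
\ti h(\ti K(a))\cap\ti h'(\ti K'(a'))\ne\emptyset
\]
whenever $(\ti g,\ti g')$ is close enough to $(g,g')$ and the configurations $\ti h,\ti h'$ are $C^{1+\e}$ close enough to $h,h'$ on $G(a)\cap\ti G(a)$ and $G'(a')\cap\ti G'(a')$.

A pair $(A,\ut)\in\Aff\times\Sigma^-$ stands for the configuration $A\circ k^\ut$. The space $\mathcal C$ of \emph{relative affine configurations of limit geometries} consists of the classes $[(A,\ut),(A',\ut')]$ under simultaneous left composition of $A$ and $A'$ with elements of $\Aff$. It is identified with the locally compact space $\Sigma^-\times\Sigma'^-\times\Aff$ through $(\ut,\ut',A^{-1}\circ A')$. Two words define the \emph{renormalization operator}
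\begin{equation}\label{renorm}
\cT_{\ua,\ua'}[(A,\ut),(A',\ut')]
=[(A\circ F^\ut_\ua,\ut\,\ua),\,(A'\circ F'^{\,\ut'}_{\ua'},\ut'\ua')]
\end{equation}
on the open set where $\theta_0=a_0$ and $\theta'_0=a'_0$. Its \emph{size} is $|\ua|+|\ua'|$, which we always require to be positive. By Lemma \ref{affine}, each operator is continuous and is a composition of operators of size one.

\subsection{The recurrent compact criterion.}

\begin{definition}
A compact set $\cL\subset\mathcal C$ is \emph{recurrent} if each of its points is sent into $\inte\cL$ by some renormalization operator. It is \emph{immediately recurrent} if operators of size one suffice.
\end{definition}

For $t,t'\in\C$, let $\ti\cT^{\,t,t'}_{\ua,\ua'}$ be the operator \eqref{renorm} with $F$ and $F'$ replaced by $\ti F+t$ and $\ti F'+t'$.

\begin{lemma}\label{margin}
Let $\cL$ be recurrent. There are $\eta>0$ and a neighbourhood $\mathcal V$ of $(g,g')$ such that each $v\in\cL$ admits words $\ua,\ua'$, of positive total size, with
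\[
\ti\cT^{\,t,t'}_{\ua,\ua'}(v)\in\inte\cL\qquad\text{for all }(\ti g,\ti g')\in\mathcal V\text{ and }|t|,|t'|\le\eta .
\]
If $\cL$ is immediately recurrent, the total size can be taken to be one.
\end{lemma}

\begin{proof}
Given $v_0\in\cL$, take the words provided by the definition. By Lemma \ref{affine}, $\ti\cT^{\,t,t'}_{\ua,\ua'}(v)$ is continuous in $(v,\ti g,\ti g',t,t')$ at $(v_0,g,g',0,0)$. It therefore lies in $\inte\cL$ on a product neighbourhood of that point. Finitely many of the resulting neighbourhoods of the points $v_0$ cover $\cL$. Intersect the corresponding neighbourhoods of $(g,g',0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Given $v_0\in\cL$, there are operators $T_0,\dots,T_{m-1}$ of size one, $m\ge1$, such that the points $v_{j+1}=T_j(v_j)$ end at $v_m\in\inte\cL$. Put $N_m=\cL$ and, going backwards, choose compact neighbourhoods $N_j$ of $v_j$ with $T_j(N_j)\subset\inte N_{j+1}$. Finitely many of the sets $N_0$ cover $\cL$. The union of all the corresponding sets $N_j$, $j<m$, is compact, contains $\cL$, and is immediately recurrent.

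\smallskip
(2) This is Lemma \ref{margin} with $t=t'=0$.

\smallskip
(3) Let $v=[(A,\ut),(A',\ut')]\in\cL$ and let $(\ti g,\ti g')\in\mathcal V$ be close to $(g,g')$. Let
\[
h:\ti K(\theta_0)\to\C,\qquad h':\ti K'(\theta'_0)\to\C
\]
be any maps that are close to $A\circ k^\ut$ and $A'\circ k'^{\,\ut'}$ in the Lipschitz norm on these sets. We show that their images meet. This covers all the perturbations allowed in the definition of stable intersections, because $\ti K(a)\subset G(a)\cap\ti G(a)$ by Lemma \ref{branches}(iii).

By Lemma \ref{limgeo}, the error $e=h-A\circ\ti k^\ut$ has Lipschitz norm $\|e\|$ as small as we wish. For each word $\ub$ starting with $\theta_0$, define
\[
A_\ub=A\circ\ti F^\ut_\ub+e(\ti c_\ub)\in\Aff .
\]
By \eqref{cocycle} we have $A_\ub(0)=h(\ti c_\ub)$, and
\begin{equation}\label{step}
A_\ua=A\circ\Big(\ti F^\ut_\ua+\frac{e(\ti c_\ua)}{DA}\Big),\qquad
A_{\ub\,\ua}=A_\ub\circ\Big(\ti F^{\ut\,\ub}_\ua+\frac{e(\ti c_{\ub\,\ua})-e(\ti c_\ub)}{DA\cdot D\ti F^\ut_\ub}\Big).
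\end{equation}
Both $\ti c_{\ub\,\ua}$ and $\ti c_\ub$ lie in $\ti f_\ub(G^*(a_0))$, so \eqref{size} gives $|\ti c_{\ub\,\ua}-\ti c_\ub|\le C|D\ti F^\ut_\ub|$. Thus, whatever the words, the two fractions in \eqref{step} have modulus at most $C\|e\|/|DA|$. We take the perturbation so small that this is at most $\eta$. We define $A'_{\ub'}$ from $h'$ in the same way, under the same requirement.

Now consider the points
\[
v_{\ub,\ub'}=[(A_\ub,\ut\,\ub),\,(A'_{\ub'},\ut'\ub')]\in\mathcal C .
\]
The identities \eqref{step} say that $v_{\ua,\ua'}$ is obtained from $v$, and $v_{\ub\,\ua,\ub'\ua'}$ from $v_{\ub,\ub'}$, by an operator $\ti\cT^{\,t,t'}_{\ua,\ua'}$ with $|t|,|t'|\le\eta$. Applying Lemma \ref{margin} repeatedly, starting from $v$, we obtain pairs of words of arbitrarily large total size with $v_{\ub,\ub'}\in\cL$.

For such a pair write $A_\ub^{-1}\circ A'_{\ub'}(z)=\alpha z+\beta$. Since $\cL$ is compact, $|\beta|$ and $|\beta/\alpha|$ are bounded by a number $M$ that depends only on $\cL$. Now
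\[
h'(\ti c'_{\ub'})-h(\ti c_\ub)=A'_{\ub'}(0)-A_\ub(0)=\beta\,DA_\ub=(\beta/\alpha)\,DA'_{\ub'} .
\]
By \eqref{size}, this has modulus at most $CM\min\{|DA|\rho^{|\ub|},|DA'|\rho^{|\ub'|}\}$, which tends to zero as the total size grows. The compact sets $h(\ti K(\theta_0))$ and $h'(\ti K'(\theta'_0))$ are thus at distance zero, so they meet.
\end{proof}

\begin{remark}
Only the configurations are allowed Lipschitz perturbations. Lemma \ref{limgeo} needs a uniform H\"older bound on $D\ti g$. This agrees with Moreira's theorem \cite{mor} that, in the line, no intersection is stable under $C^1$ perturbations of the defining maps.
\end{remark}

\section{A recurrent compact set for Buzzard's example.}

We use the description of the example in \cite{am}. The alphabet is $P=\{x+iy:x,y\in\{-1,0,1\}\}$, and all pairs are admissible. The piece $G(a)$ is the closed square with centre $a$, side $1-\delta$, and sides parallel to the axes. On it,
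\[
g(z)=\frac{z-a}{\lambda},\qquad\text{where}\quad\frac{1-\delta}{3}<\lambda<\frac{1-\delta}{3-\delta}.
\]
The set below keeps a point of one Cantor set near a piece of the other, an idea also used in the induction of \cite{biebler}.

\begin{proof}[Proof of Theorem C]
We have $0.33<\lambda<1/3$. Take $c_a=a$, which belongs to $K$ because $g(a)=0=g(0)$. Then $k^\ut(z)=z-\theta_0$ and $F^\ut_{(\theta_0,a)}(z)=\lambda(z+a)$. Write $A^{-1}\circ A'(z)=\alpha z+\beta$. Appending $a$ to $\ut$, appending $a'$ to $\ut'$, or doing both, sends $(\alpha,\beta)$ respectively to
\[
(\alpha/\lambda,\ \beta/\lambda-a),\qquad(\lambda\alpha,\ \beta+\lambda\alpha a'),\qquad(\alpha,\ \beta/\lambda+\alpha a'-a).
\]
Put $|x+iy|_\infty=\max\{|x|,|y|\}$ and
\[
\cL=\Sigma^-\times\Sigma^-\times\{(\alpha,\beta):\ 0.3\le|\alpha|\le1,\ |\beta|_\infty\le0.52\}.
\]
This compact set contains $[\Id,\Id]$, for which $(\alpha,\beta)=(1,0)$.

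Take a point of $\cL$, so that $|\beta/\lambda|_\infty<1.6$, and a closed quadrant containing $\beta/\lambda$. The eight vectors $-\alpha a'$, $a'\in P\setminus\{0\}$, have equally spaced directions. One of them therefore makes an angle of at most $\pi/8$ with the bisector of the quadrant. Its coordinates have the signs of the quadrant, and their absolute values lie between $0.3\sin(\pi/8)>0.1$ and $\sqrt2<1.5$. Hence $|\beta/\lambda+\alpha a'|_\infty\le1.5$, and for a suitable $a\in P$ the third move leads to $(\alpha,\beta_1)$ with $|\beta_1|_\infty\le0.5$. There are three cases.
\begin{itemize}
\item If $0.3<|\alpha|<1$, this point is in $\inte\cL$.
\item If $|\alpha|=1$, the second move with $a'=0$ takes it to $(\lambda\alpha,\beta_1)$, which is in $\inte\cL$.
\item If $|\alpha|=0.3$, then $0.3<|\alpha/\lambda|<1$ and $|\beta_1/\lambda|_\infty<1.52$. So the first move, with a suitable letter, takes it into $\inte\cL$.
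\end{itemize}
Thus $\cL$ is recurrent.
\end{proof}

By Theorem B, the set $K$ has stable intersection with itself for all $\delta\le1/100$. We have not tried to optimize this bound.

\end{document}
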